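\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bd}{\mathsf{bd}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\mbs}{\mathsf{mbs}}
\newcommand{\conf}{\mathsf{conf}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Gcb}{G_{\mathrm{cb}}}
\newcommand{\VC}{\textsc{Vertex Cover}}

\title{A Short Proof of the Bridge-Depth Dichotomy\\ for Kernelization of Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bougeret, Jansen, and Sau proved that, unless $\mathsf{NP\subseteq coNP/poly}$, \VC{} parameterized by the vertex-deletion distance to a minor-closed family $\F$ has a polynomial kernel exactly when $\F$ has bounded bridge-depth. We give a short proof of both directions. Our kernel needs no reduction rules and no recursion. It comes from one counting argument on a tree decomposition of logarithmic depth, and it works for every hereditary family of bounded treewidth whose minimal blocking sets have bounded size. For bridge-depth $c$, the degree of the size bound drops from $2^{\Oh(c^2)}$ to $\Oh(c\,2^c)$. The two structural ingredients also receive short proofs: we bound minimal blocking sets by a majority vote, and we find long triangle-paths without using the Grid Theorem.
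\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background and motivation.}
The \VC{} problem asks whether $k$ vertices suffice to meet all edges of a graph $G$. It has a polynomial kernel with respect to $k$, but $k$ is large even on inputs as simple as paths. A more informative parameter is the size of a \emph{modulator} to a graph family $\F$, that is, of a vertex set $X$ with $G\setminus X\in\F$. Jansen and Bodlaender~\cite{JB} found a polynomial kernel when $\F$ consists of the forests. Kernels for pseudoforests~\cite{FS} and for graphs of bounded tree-depth~\cite{BS} followed, among others. Bougeret, Jansen, and Sau then settled all minor-closed families at once. Their answer is phrased in terms of \emph{bridge-depth}, a variant of tree-depth in which one step may delete a whole tree of bridges.

\begin{theorem}[\cite{BJS}]\label{thm:main}
Assume $\mathsf{NP\not\subseteq coNP/poly}$, and let $\F$ be a minor-closed graph family. Then \VC{} admits a polynomial kernel with respect to the vertex-deletion distance to $\F$ if and only if the bridge-depth of the graphs in $\F$ is bounded.
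\end{theorem}

The original proof is long. Most of it concerns the kernel, which shrinks trees of bridges by two rules and five meta-rules, distinguishes four kinds of local configurations and five kinds of leaves, and then recurses on the bridge-depth.

\paragraph{Our results.}
We prove Theorem~\ref{thm:main} in full, without using any result of~\cite{BJS}. The kernel is deterministic, and the modulator need not be part of the input.

A vertex set is \emph{blocking} if it meets every maximum independent set. The positive direction follows from a more general theorem that does not mention bridge-depth.

\begin{theorem}\label{thm:kernel}
Fix integers $w,d\ge1$. There is a polynomial-time algorithm that takes an instance $(G,k)$ of \VC{} and a set $X\subseteq V(G)$ such that
\begin{itemize}
\item $G\setminus X$ has treewidth at most $w$, and
\item minimal blocking sets of induced subgraphs of $G\setminus X$ have size at most $d$,
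\end{itemize}
and returns an equivalent instance of size $|X|^{\Oh(wd)}$.
\end{theorem}

For bridge-depth $c$ one can take $w=c$ and $d=2^c$. The resulting degree $\Oh(c\,2^c)$ improves on the degree $2^{\Oh(c^2)}$ in~\cite{BJS}. It is optimal up to a factor $\Oh(c)$, since degree below $2^c$ is impossible under the same complexity assumption~\cite{BJS,HKP}. Along the way we also reprove the structural theorem behind the dichotomy.

\begin{theorem}[\cite{BJS}]\label{thm:structure}
In a minor-closed family, the bridge-depth is bounded if and only if the size of minimal blocking sets is bounded.
\end{theorem}

\paragraph{Techniques.}
Choosing a set $Q\subseteq X$ for an independent set forbids its neighbors, and so causes a \emph{loss} in each region of $G\setminus X$. Losses in different regions do not add up in general. The proof in~\cite{BJS} therefore builds special partitions on which they do, and this is the source of much of its case analysis. We instead ignore small losses. If each region has at most $b$ neighbors in $G\setminus X$, then each region that loses \emph{more than $b$} contributes at least one to the total loss, whatever its structure.

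We apply this to each level of a tree decomposition of logarithmic depth. It shows that only polynomially many nodes have a region below them in which an optimal solution can lose much. Every other region loses at most a constant. Since blocking sets are small, its behavior is captured by a table of polynomial size.

The structural statements are handled as follows. To bound minimal blocking sets by $2^c$, we let $2^c+1$ maximum independent sets vote on the vertices of a tree of bridges. This replaces the alternating-path analysis and the auxiliary graph of~\cite{BJS}. For the converse, we show that in a graph with no long necklace, deleting a path of any length lowers the bridge-depth by a bounded amount. This replaces the Erd\H{o}s--P\'osa theorem for planar minors~\cite{RS}, which rests on the Grid Theorem.

\paragraph{Related work.}
The division of the proof into the three parts above is that of~\cite{BJS}. So are necklaces, the facts in Proposition~\ref{prop:bd}, and the bound $2^c$. Conflicts and chunks, and the counting of conflicts chunk by chunk, go back to~\cite{JB}. The clause gadget in the lower bound is a variant of the one in~\cite{FS}, in the form used in~\cite{BJS}.

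Hols, Kratsch, and Pieterse~\cite{HKP} showed that small blocking sets allow one to bound the number of components of $G\setminus X$, but do not by themselves yield a kernel. Theorem~\ref{thm:kernel} says that adding bounded treewidth is enough. Dichotomies and blocking sets for other deletion problems are studied in~\cite{BBS,DJ,GGH}. Dekker and Jansen~\cite{DJ} adapt the necklace argument, still by way of grid minors. We are not aware of a proof of Theorem~\ref{thm:main} other than the original one.

We also borrow three general ideas. Regions on which optimal solutions are almost optimal appear in~\cite{FLMS,JP}. Solving an instance outright when it is exponentially larger than its parameter is a device used in~\cite{HN}. Passing from a compression to a kernel through NP-completeness is as in~\cite{BTY}.

\paragraph{Organization.}
Section~\ref{sec:prelim} lists the standard results we use, and Section~\ref{sec:bd} collects basic facts on bridge-depth. Sections~\ref{sec:necklace} and~\ref{sec:blocking} prove the two directions of Theorem~\ref{thm:structure}. Section~\ref{sec:kernel} proves Theorems~\ref{thm:kernel} and~\ref{thm:main}, and Section~\ref{sec:conclusion} concludes.

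\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple, graph families are nonempty, and $[n]=\{1,\dots,n\}$. We write $N(S)$ for the set of vertices outside $S$ that have a neighbor in $S$, and $N[v]$ for $N(\{v\})\cup\{v\}$. Two vertex sets are \emph{separated} if they are disjoint and no edge joins them. The independence number of $G$ is $\alpha(G)$, and $\alpha(W)$ abbreviates $\alpha(G[W])$. Thus $Y$ is blocking in $G$ when $\alpha(G\setminus Y)<\alpha(G)$. The largest size of an inclusion-minimal blocking set is $\mbs(G)$, taken to be $0$ for the empty graph.

For $A\subseteq V(G)$, an \emph{$A$-path} is a path with two distinct ends in $A$ and no inner vertex in $A$.

\begin{theorem}[Gallai~\cite{Gallai}; see also~\cite{CGGGLS}]\label{thm:gallai}
For every graph $G$, set $A\subseteq V(G)$, and $m\ge1$, there are $m$ vertex-disjoint $A$-paths, or there is a set of at most $2m-2$ vertices meeting all $A$-paths.
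\end{theorem}

\begin{theorem}[Erd\H{o}s and Szekeres~\cite{ES}]\label{thm:es}
A sequence of more than $(p-1)(q-1)$ distinct numbers has a decreasing subsequence of length $p$ or an increasing subsequence of length $q$.
\end{theorem}

Tree decompositions are rooted. For a node $t$, let $B_t$ be its bag, and let $W_t$ be the set of vertices that occur in a bag below $t$ but not in $B_t$. A vertex of $W_t$ occurs only in bags of proper descendants of $t$. Hence all neighbors of $W_t$ in the decomposed graph lie in $B_t$, and $W_s,W_t$ are separated if neither of $s,t$ is an ancestor of the other.

\begin{theorem}[\cite{Bodlaender,BH}]\label{thm:balanced}
For fixed $w$, given an $n$-vertex graph of treewidth at most $w$, one can compute in polynomial time a tree decomposition of depth $\Oh(\log n)$ in which every node has at most two children and every bag has at most $3w+3$ vertices.
\end{theorem}

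On such graphs $\alpha$ is computable in polynomial time by the usual dynamic program. The next result is needed only when the input contains no modulator.

\begin{theorem}[\cite{FLPSW}]\label{thm:twapprox}
Given any graph $G$, one can compute in polynomial time a tree decomposition of width $\Oh(\tw(G)^2)$.
\end{theorem}

\paragraph{Parameterized complexity.}
A \emph{polynomial compression} maps an instance of a parameterized problem, in polynomial time, to an equivalent instance of some fixed problem whose size is polynomial in the parameter. It is a \emph{polynomial kernel} if the target is the problem itself. The parameter in Theorem~\ref{thm:main} may be read as the size of a given modulator or as the minimum size of a modulator. We treat both readings.

\begin{theorem}[\cite{FoSa,DvM}]\label{thm:sat}
\textsc{CNF-SAT} parameterized by the number of variables has no polynomial compression unless $\mathsf{NP\subseteq coNP/poly}$.
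\end{theorem}

\section{Basic facts on bridge-depth}\label{sec:bd}

A \emph{bridge} is an edge that lies on no cycle. Contracting a bridge does not change which other edges are bridges. Let $\Gcb$ be the bridgeless graph obtained by contracting all bridges of $G$.

\begin{definition}[\cite{BJS}]\label{def:bd}
The \emph{bridge-depth} $\bd(G)$ is $0$ if $G$ has no vertices, and is the maximum over the components if $G$ is disconnected. Otherwise, $\bd(G)=1+\min_{v\in V(\Gcb)}\bd(\Gcb\setminus v)$.
\end{definition}

A \emph{tree of bridges} is a subtree $T$ of $G$, possibly a single vertex, whose edges are all bridges of $G$. The maximal ones partition $V(G)$. Any path of $G$ with both ends in $T$ lies in $T$, since it must use every bridge that separates its ends. In particular, $T$ is an induced subgraph. If $G$ is connected, each component of $G\setminus E(T)$ contains exactly one vertex of $T$.

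\begin{proposition}\label{prop:bd}
Let $G$ be a graph.
\begin{enumerate}
\item\label{it:tree} If $G$ is connected and nonempty, then $\bd(G)=1+\min_T\bd(G\setminus V(T))$, where $T$ ranges over the trees of bridges. Some maximal $T$ attains the minimum.
\item\label{it:mono} If $H$ is a subgraph of $G$, then $\bd(H)\le\bd(G)$.
\item\label{it:del} If $Z\subseteq V(G)$, then $\bd(G)\le|Z|+\bd(G\setminus Z)$.
\item\label{it:tw} $\tw(G)\le\bd(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\delta$ like $\bd$, but with the formula of Item~\ref{it:tree} in the connected case. All inductions below are on $|V(G)|$, and in each we may assume that $G$ is connected and nonempty.

First, $\delta(H)\le\delta(G)$ for every subgraph $H$, which we may take to be connected. Let $T$ attain the minimum for $G$. The graph $T\cap H$ is empty or a tree of bridges of $H$. In both cases $\delta(H)\le1+\delta(H\setminus V(T))\le1+\delta(G\setminus V(T))=\delta(G)$. It follows that only maximal trees matter in the minimum.

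Second, $\delta(G/e)=\delta(G)$ for every bridge $e$. The maximal trees of bridges $T$ of $G$ correspond to the maximal trees of bridges $T'$ of $G/e$. If $e\in E(T)$, then $(G/e)\setminus V(T')=G\setminus V(T)$. Otherwise $e$ is a bridge of $G\setminus V(T)$, and contracting it gives $(G/e)\setminus V(T')$. By induction the two minima agree.

Hence $\delta(G)=\delta(\Gcb)$. The trees of bridges of $\Gcb$ are single vertices, so $\delta$ obeys the recursion of Definition~\ref{def:bd}. Thus $\delta=\bd$, proving Items~\ref{it:tree} and~\ref{it:mono}. Item~\ref{it:del} follows by deleting one vertex at a time.

For Item~\ref{it:tw}, let $T$ attain the minimum. Each component of $G\setminus E(T)$ is a subgraph of $G\setminus V(T)$ plus one vertex, so by induction it has treewidth at most $\bd(G)$. Joining these components by bridges preserves this bound, as $\bd(G)\ge1$.
\end{proof}

For fixed $c$, we can test $\bd(G)\le c$ in polynomial time by trying all maximal trees of bridges, to recursion depth $c$. The standard greedy packing argument on a tree decomposition (cf.~\cite{RS}) then finds an approximate modulator.

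\begin{proposition}\label{prop:approx}
For fixed $c$, one can find in polynomial time a set $X\subseteq V(G)$ with $\bd(G\setminus X)\le c$ and $|X|=\Oh(\ell^3)$, where $\ell$ is the minimum size of such a set.
\end{proposition}

\begin{proof}
Since $\tw(G)\le\ell+c$, Theorem~\ref{thm:twapprox} gives a decomposition of width $\Oh((\ell+c)^2)$. Start with $X=\emptyset$ and $G'=G$, and write $G'_t$ for the subgraph of $G'$ induced by its vertices in $W_t\cup B_t$. While $\bd(G')>c$, choose a deepest node $t$ with $\bd(G'_t)>c$, add $B_t$ to $X$, and delete $V(G'_t)$ from $G'$.

Each component of $G'_t\setminus B_t$ has no neighbor in what remains of $G'$. It also lies in $G'_s$ for a child $s$ of $t$, so its bridge-depth is at most $c$. Hence $\bd(G\setminus X)\le c$ at the end. The deleted graphs are disjoint and each meets an optimal modulator, so there are at most $\ell$ rounds.
\end{proof}

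\section{Unbounded bridge-depth implies large minimal blocking sets}\label{sec:necklace}

A long path is found greedily by deleting a vertex and continuing in the deepest component. We find a long necklace in the same way, deleting a path in each step.

\begin{definition}
A \emph{necklace with $q$ beads} in $G$ is a sequence $S_1,\dots,S_q$ of disjoint nonempty connected vertex sets such that at least two edges join $S_i$ to $S_{i+1}$ for each $i\in[q-1]$. An \emph{ear} of a path $P$ in $G$ is a $V(P)$-path in $G\setminus E(P)$.
\end{definition}

\begin{lemma}\label{lem:ears}
If $G$ has no necklace with $q$ beads and $P$ is a path in $G$, then some set of fewer than $2q^3$ vertices meets all ears of $P$.
\end{lemma}

\begin{proof}
Order $V(P)$ along $P$. Consider disjoint ears $E_1,E_2,\dots$, where $E_j$ has ends $l_j<r_j$ and $l_1<l_2<\cdots$. Two patterns of $q$ such ears give a necklace with $q$ beads.

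\emph{Ladder: all $l_j$ precede all $r_j$, and $r_1,\dots,r_q$ is monotone.} Cut $P$ into $2q$ segments, each containing one end of an ear. Let $S_j$ consist of $E_j$ and the two segments containing its ends. Consecutive beads are joined by two edges of $P$.

\emph{Series: $r_j<l_{j+1}$ for all $j<q$.} Let $S_0=\{l_1\}$. For $j\in[q-1]$, let $S_j$ consist of $V(E_j)\setminus\{l_j\}$ and the vertices $p$ of $P$ with $l_j<p\le l_{j+1}$. The vertex $l_j\in S_{j-1}$ sends two edges to $S_j$, one in $P$ and one in $E_j$.

Suppose that there are $q^3$ disjoint ears, and apply Theorem~\ref{thm:es} to $r_1,r_2,\dots$. A decreasing subsequence of length $q$ is a ladder. Otherwise, after renumbering, $r_1<\dots<r_{q^2}$. If $l_{j+q}<r_j$ for some $j\le q^2-q$, then $E_j,\dots,E_{j+q-1}$ form a ladder. If not, then $E_q,E_{2q},\dots,E_{q^2}$ form a series. So there are no $q^3$ disjoint ears, and Theorem~\ref{thm:gallai} applied to $G\setminus E(P)$ gives the required set.
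\end{proof}

\begin{lemma}\label{lem:bead}
Let $G$ be a connected graph having no necklace with $q$ beads, and let $u,v\in V(G)$, possibly equal. There is a connected set $S$ containing $u$ and $v$ such that every component of $G\setminus S$ sends at least two edges to $S$, and $\bd(G)\le2q^3+\bd(G\setminus S)$.
\end{lemma}

\begin{proof}
Let $P$ be a path from $u$ to $v$. Let $T$ be a maximal tree that contains $P$ and whose edges outside $P$ are bridges of $G$, and put $S=V(T)$. If a component of $G\setminus S$ sent only one edge to $S$, that edge would be a bridge extending $T$. This proves the first assertion.

Let $Z$ be the set given by Lemma~\ref{lem:ears}. We claim that every path in $G\setminus Z$ with both ends in $S$ lies in $T$. Otherwise it contains an $S$-path $E$ that uses no edge of $T$. Then $E$ forms a cycle with the path of $T$ between its ends. This cycle contains no bridge, so that path of $T$ lies in $P$. Thus $E$ is an ear of $P$ avoiding $Z$, a contradiction.

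By the claim, if a component $C$ of $G\setminus Z$ meets $S$, then $T\cap C$ is connected and none of its edges lies on a cycle of $C$. So $T\cap C$ is a tree of bridges of $C$. Proposition~\ref{prop:bd} now gives
\[
\bd(G)\le|Z|+\bd(G\setminus Z)\le|Z|+1+\bd(G\setminus(Z\cup S))\le2q^3+\bd(G\setminus S).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:necklace}
If $G$ has no necklace with $q$ beads, then $\bd(G)\le2q^3(q-1)$.
\end{theorem}

\begin{proof}
We show the following by induction on $i\ge1$. If $H$ is a connected subgraph of $G$ with $\bd(H)>2q^3(i-1)$, and $u,v\in V(H)$, then $H$ has a necklace with $i$ beads whose first bead contains $u$ and $v$. The case $i=q$ proves the theorem.

For $i=1$, take $V(H)$. For $i>1$, let $S$ be given by Lemma~\ref{lem:bead} for $H,u,v$. Some component $H'$ of $H\setminus S$ has $\bd(H')>2q^3(i-2)$. Let $u',v'$ be the ends in $H'$ of two edges between $H'$ and $S$. Apply induction to $H',u',v'$, and put $S$ in front of the resulting necklace.
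\end{proof}

The \emph{triangle-path of length $t$} consists of disjoint triangles $\{a_i,b_i,c_i\}$ for $i\in[t]$ and the edges $b_ia_{i+1}$ for $i\in[t-1]$. Let $U_t$ be obtained from it by deleting $a_1$ and $b_t$.

\begin{corollary}\label{cor:triangle}
A minor-closed family $\F$ of unbounded bridge-depth contains every disjoint union of graphs of the form $U_t$.
\end{corollary}

\begin{proof}
Such a union is a subgraph of a triangle-path, so it suffices to show that $\F$ contains the triangle-path of each length $t$. By Theorem~\ref{thm:necklace}, some graph in $\F$ has a necklace $S_1,\dots,S_{2t}$.

Two edges between $S_{2i-1}$ and $S_{2i}$ have distinct ends in at least one of these beads. Split that bead into two connected sets, each containing one of these ends. With the other bead, we obtain three pairwise adjacent connected sets. One of them, inside $S_{2i-1}$, serves as $a_i$, and another, inside $S_{2i}$, serves as $b_i$. We choose them to contain the ends of fixed edges to $S_{2i-2}$ and $S_{2i+1}$, where those beads exist. Contracting all these sets gives the triangle-path as a subgraph.
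\end{proof}

\begin{observation}\label{obs:gadget}
For $t\ge1$ we have $\alpha(U_t)=t$, and $\{c_1,\dots,c_t\}$ is a minimal blocking set of $U_t$.
\end{observation}

\begin{proof}
The graph $U_t$ is covered by $t$ cliques. For each $j\in[t]$, the set $\{b_i:i<j\}\cup\{c_j\}\cup\{a_i:i>j\}$ is independent and has size $t$. Deleting all $c_i$ leaves a path on $2t-2$ vertices, which has independence number $t-1$.
\end{proof}

Corollary~\ref{cor:triangle} and Observation~\ref{obs:gadget} give one direction of Theorem~\ref{thm:structure}.

\section{Bounded bridge-depth implies small minimal blocking sets}\label{sec:blocking}

The following statement is suited to induction, because a majority among $2^c+1$ voters has more than $2^{c-1}$ members. The sorting step in its proof is the familiar uncrossing of maximum-weight independent sets in a bipartite graph.

\begin{lemma}\label{lem:majority}
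Let $\bd(G)\le c$ and $Y\subseteq V(G)$. Let $I_1,\dots,I_m$ be maximum independent sets of $G$, not necessarily distinct, where $m>2^c$. If each vertex of $Y$ lies in $I_j$ for at most one index $j$, then some maximum independent set of $G$ avoids $Y$.
\end{lemma}

\begin{proof}
We use induction on $c$. For $c=0$ the graph is empty. Let $c\ge1$. We may assume that $m=2^c+1$ and, treating components separately, that $G$ is connected. Take a tree of bridges $T$ with $\bd(G\setminus V(T))\le c-1$. For $t\in V(T)$, let $C_t$ be the component of $G\setminus E(T)$ containing $t$.

For an independent set $P$ of $T$, let $H_t(P)$ be $C_t\setminus N[t]$ if $t\in P$, and $C_t\setminus t$ otherwise. The independent sets of $G$ that meet $V(T)$ exactly in $P$ consist of $P$ and an arbitrary independent set of each $H_t(P)$. The largest have size
\[
f(P)=|P|+\sum_{t\in V(T)}\alpha(H_t(P)).
\]
The contribution of each $t$ to $f(P)$ depends only on whether $t\in P$. Put $P_j=I_j\cap V(T)$, so that $f(P_j)=\alpha(G)$. Let $\mu(t)$ be the number of indices $j$ with $t\in P_j$.

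\emph{The majority is optimal.} Let $A,B$ be the color classes of $T$. For $i\in[m]$, define
\[
P'_i=\{t\in A:\mu(t)\ge i\}\cup\{t\in B:\mu(t)\ge m+1-i\}.
\]
Each $P'_i$ is independent, since $\mu(s)+\mu(t)\le m$ for every edge $st$ of $T$. Each $t$ lies in exactly $\mu(t)$ of these sets, so $\sum_if(P'_i)=\sum_jf(P_j)=m\,\alpha(G)$. No term exceeds $\alpha(G)$, so all terms equal it. Taking $i=(m+1)/2$, the set $P=\{t:\mu(t)>m/2\}$ is independent and has $f(P)=\alpha(G)$. It avoids $Y$, because $m/2>1$.

\emph{Completing the majority.} Fix $t\in V(T)$. More than $2^{c-1}$ of the sets $P_j$ agree with $P$ on $t$. For each of them $H_t(P_j)=H_t(P)$, so $I_j$ restricts to a maximum independent set of $H_t(P)$. Since $H_t(P)$ is a subgraph of $G\setminus V(T)$, induction gives a maximum independent set of $H_t(P)$ avoiding $Y$. Together with $P$, these sets form an independent set of size $f(P)=\alpha(G)$ that avoids $Y$.
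\end{proof}

\begin{theorem}\label{thm:mbs}
Every graph $G$ satisfies $\mbs(G)\le2^{\bd(G)}$.
\end{theorem}

\begin{proof}
Let $Y$ be a minimal blocking set. For each $y\in Y$, some maximum independent set avoids $Y\setminus\{y\}$. If $|Y|>2^{\bd(G)}$, then Lemma~\ref{lem:majority} applied to these sets shows that $Y$ is not blocking.
\end{proof}

This completes the proof of Theorem~\ref{thm:structure}.

\section{Kernelization for bounded treewidth and small blocking sets}\label{sec:kernel}

We now prove Theorem~\ref{thm:kernel}. Replacing $k$ by $n-k$, where $n=|V(G)|$, we ask whether $\alpha(G)\ge k$.

\paragraph{Outline of the algorithm.}
We mark some nodes of a shallow tree decomposition of $G\setminus X$ as \emph{active} (Section~\ref{sec:setup}). Active nodes are few, and below an inactive node every maximum independent set is almost optimal (Section~\ref{sec:active}). We keep the bags at the top of the decomposition, down to the first inactive nodes, and replace everything further down by tables (Section~\ref{sec:tables}). The lower bound is in Section~\ref{sec:negative}.

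\subsection{Conflicts and active nodes}\label{sec:setup}

Let $R=G\setminus X$. If $|X|\le1$ or $2^{|X|}\le n$, we solve the instance in polynomial time by trying every independent subset of $X$ and extending it optimally in $R$. We then output a constant-size instance with the same answer.

So assume $\log_2n<|X|$. By Theorem~\ref{thm:balanced}, we obtain a binary tree decomposition of $R$ with $\Oh(|X|)$ levels and bags of size at most $b:=3w+3$.

For $W\subseteq V(R)$ and $S\subseteq V(G)\setminus W$, the number of \emph{conflicts} of $S$ on $W$ is
\[
\conf_W(S)=\alpha(W)-\alpha(W\setminus N(S)).
\]
This is the loss mentioned in the introduction. It is nondecreasing in $S$ and computable in polynomial time. We write $\conf_R$ for $\conf_{V(R)}$.

\begin{definition}
A \emph{chunk} is a set $Q\subseteq X$ of size at most $(b+1)d$. It is \emph{light} if $\conf_R(Q)\le|X|$. A node $t$ is \emph{active} if $\conf_{W_t}(Q)>b$ for some light chunk $Q$.
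\end{definition}

There are $\Oh(|X|^{(b+1)d})$ chunks, so the active nodes can be found in polynomial time. The hypothesis on blocking sets is used only in the next lemma.

\begin{lemma}\label{lem:witness}
If $\conf_W(S)\ge j$ for an integer $j\ge0$, then $\conf_W(Q)\ge j$ for some $Q\subseteq S$ with $|Q|\le jd$.
\end{lemma}

\begin{proof}
For $j=0$, take $Q=\emptyset$. For $j>0$, let $Q'$ be the set obtained by induction for $j-1$. We are done unless $\conf_W(Q')=j-1$. In that case, put $W'=W\setminus N(Q')$. Then $\alpha(W'\setminus N(S))<\alpha(W')$, so $W'\cap N(S)$ contains a blocking set $Y$ of $G[W']$ with $|Y|\le d$. Add to $Q'$ one neighbor in $S$ of each vertex of $Y$.
\end{proof}

\subsection{Bounding the number of active nodes}\label{sec:active}

\begin{lemma}\label{lem:few}
There are $\Oh(|X|^{(b+1)d+2})$ active nodes.
\end{lemma}

\begin{proof}
Fix a light chunk $Q$ and a level of the decomposition. Let $t_1,\dots,t_q$ be the nodes on this level with $\conf_{W_{t_i}}(Q)>b$. It suffices to show that $q\le|X|$.

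Let $U$ be the set of vertices of $R$ that lie in none of the sets $W_{t_i}\cup B_{t_i}$. The sets $U,W_{t_1},\dots,W_{t_q}$ are pairwise separated, and they cover all but at most $qb$ vertices of $R$. Therefore
\begin{align*}
\alpha(R)&\ge\alpha(U)+\sum_{i=1}^q\alpha(W_{t_i}),\\
\alpha(R\setminus N(Q))&\le qb+\alpha(U)+\sum_{i=1}^q\alpha(W_{t_i}\setminus N(Q)).
\end{align*}
Subtracting, we get $|X|\ge\conf_R(Q)\ge\sum_{i=1}^q(\conf_{W_{t_i}}(Q)-b)\ge q$.
\end{proof}

\begin{lemma}\label{lem:inactive}
If $t$ is inactive and $I$ is a maximum independent set of $G$, then $|I\cap W_t|\ge\alpha(W_t)-2b$.
\end{lemma}

\begin{proof}
Let $S=I\cap X$. From $\alpha(R)\le|I|\le|X|+\alpha(R\setminus N(S))$ we get $\conf_R(S)\le|X|$. So every chunk contained in $S$ is light. Since $t$ is inactive, Lemma~\ref{lem:witness} with $j=b+1$ shows that $\conf_{W_t}(S)\le b$.

Hence there is an independent set $J\subseteq W_t\setminus N(S)$ with $|J|\ge\alpha(W_t)-b$. As $N(W_t)\subseteq X\cup B_t$, the set $(I\setminus(W_t\cup B_t))\cup J$ is independent. It is no larger than $I$, so $|I\cap W_t|+b\ge|J|\ge\alpha(W_t)-b$.
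\end{proof}

\subsection{Replacing the inactive parts by tables}\label{sec:tables}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $K$ be the set of nodes all of whose proper ancestors are active, and let $L$ be the set of inactive nodes in $K$. Put $X'=X\cup\bigcup_{t\in K}B_t$. Each node of $K$ is the root or a child of an active node. By Lemma~\ref{lem:few}, both $|L|$ and $|X'|$ are $\Oh(|X|^{(b+1)d+2})$.

The nodes outside $K$ are exactly the proper descendants of nodes in $L$. So the sets $W_t$ with $t\in L$ are pairwise separated, and their union is $V(G)\setminus X'$. For an independent set $S\subseteq X'$, the largest independent sets of $G$ that meet $X'$ exactly in $S$ therefore have size
\begin{equation}\label{eq:value}
|S|+\sum_{t\in L}\bigl(\alpha(W_t)-\conf_{W_t}(S)\bigr).
\end{equation}

For each $t\in L$, we compute a \emph{table} that lists the value $\min\{2b+1,\conf_{W_t}(Q)\}$ for every $Q\subseteq X\cup B_t$ with $|Q|\le(2b+1)d$. For $S\subseteq X'$, let $\gamma_t(S)$ be the largest value that this table lists for a subset of $S$. Since $N(W_t)\subseteq X\cup B_t$, monotonicity and Lemma~\ref{lem:witness} give
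\begin{equation}\label{eq:table}
\gamma_t(S)=\min\{2b+1,\conf_{W_t}(S)\}.
\end{equation}
Let $k'=k-\sum_{t\in L}\alpha(W_t)$. We claim that $\alpha(G)\ge k$ if and only if
\begin{equation}\label{eq:question}
\begin{gathered}
\text{there is an independent set $S$ of $G[X']$ such that}\\
\gamma_t(S)\le2b\ \text{ for all }t\in L\qquad\text{and}\qquad|S|-\sum_{t\in L}\gamma_t(S)\ge k'.
\end{gathered}
\end{equation}

Suppose that $S$ satisfies~\eqref{eq:question}. Then $\gamma_t(S)=\conf_{W_t}(S)$ for all $t\in L$ by~\eqref{eq:table}, so~\eqref{eq:value} is at least $k$. Conversely, let $I$ be a maximum independent set with $|I|\ge k$, and let $S=I\cap X'$. For $t\in L$, the set $I\cap W_t$ avoids $N(S)$, so Lemma~\ref{lem:inactive} gives $\conf_{W_t}(S)\le2b$. Again $\gamma_t(S)=\conf_{W_t}(S)$, and~\eqref{eq:value} equals $|I|$. Thus $S$ satisfies~\eqref{eq:question}.

Condition~\eqref{eq:question} refers only to $G[X']$, the tables, and the numbers $b$ and $k'$. It holds if $k'\le0$ and fails if $k'>|X'|$, so we may assume $0\le k'\le|X'|$. Each table has $\Oh(|X|^{(2b+1)d})$ entries. All these data can thus be computed in polynomial time and written in $|X|^{\Oh(wd)}$ bits.

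Deciding~\eqref{eq:question} from such data is a single problem in $\mathsf{NP}$, independent of $w$ and $d$, with $S$ as the certificate. Since \VC{} is $\mathsf{NP}$-hard, a fixed polynomial-time reduction turns the data into an equivalent instance of \VC{} of size $|X|^{\Oh(wd)}$.
\end{proof}

\begin{corollary}\label{cor:positive}
If a minor-closed family $\F$ has bounded bridge-depth, then \VC{} parameterized by the vertex-deletion distance to $\F$ has a polynomial kernel.
\end{corollary}

\begin{proof}
Let $c\ge1$ bound the bridge-depth in $\F$. Let $X$ be the given modulator or, if none is given, the set from Proposition~\ref{prop:approx}. Either way, $\bd(G\setminus X)\le c$ and $|X|$ is polynomial in the parameter. By Proposition~\ref{prop:bd} and Theorem~\ref{thm:mbs}, we can apply Theorem~\ref{thm:kernel} with $w=c$ and $d=2^c$. The whole vertex set of the output graph serves as its modulator, since $\F$ contains the empty graph.
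\end{proof}

\subsection{The lower bound and the proof of Theorem~\ref{thm:main}}\label{sec:negative}

We include the standard reduction (cf.~\cite{FS,HKP}) for completeness.

\begin{theorem}\label{thm:negative}
If a minor-closed family $\F$ has unbounded bridge-depth, then \VC{} parameterized by the vertex-deletion distance to $\F$ has no polynomial kernel unless $\mathsf{NP\subseteq coNP/poly}$.
\end{theorem}

\begin{proof}
Given a CNF formula with $n$ variables and no empty clause, build a graph $G$ as follows. Let $X$ contain one vertex for each of the $2n$ literals, and join complementary literals by an edge. For each clause $\lambda_1\vee\dots\vee\lambda_t$, add a copy of $U_t$ and join its vertex $c_j$ to the negation of $\lambda_j$, for each $j\in[t]$. Let $k$ be $n$ plus the sum of the clause lengths. By Corollary~\ref{cor:triangle}, $G\setminus X\in\F$.

An independent set of size $k$ must consist of one literal per variable and a maximum independent set of each copy of $U_t$. By Observation~\ref{obs:gadget}, a choice of literals extends to such a set exactly when each copy has a vertex $c_j$ not adjacent to a chosen literal. This says that each clause contains a chosen literal.

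So the formula is satisfiable if and only if $G$ has a vertex cover of size $|V(G)|-k$. Under either reading, the parameter is at most $2n$. A polynomial kernel would therefore compress \textsc{CNF-SAT}, and Theorem~\ref{thm:sat} applies.
\end{proof}

Corollary~\ref{cor:positive} and Theorem~\ref{thm:negative} prove Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

In this proof, the kernel uses bridge-depth only through the bounds it gives on treewidth and on minimal blocking sets. This has a consequence for hereditary families, whose classification was raised as a question in~\cite{BJS}. Let $\F$ be hereditary, closed under disjoint union, and of bounded treewidth, and assume $\mathsf{NP\not\subseteq coNP/poly}$. Then \VC{} has a polynomial kernel in the size of a given modulator to $\F$ if and only if $\mbs$ is bounded on $\F$. One direction is Theorem~\ref{thm:kernel}. The other is~\cite[Theorem~1]{HKP}: if a family closed under disjoint union contains a graph with a minimal blocking set of size $d$, there is no kernel of size $\Oh(|X|^{d-\varepsilon})$ for any $\varepsilon>0$.

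Unlike the kernel of~\cite{BJS}, ours does not proceed by local changes to the input graph, and its last step is a generic $\mathsf{NP}$-hardness reduction. It would be interesting to know whether the degree $\Oh(c\,2^c)$ can be lowered to $\Oh(2^c)$, and whether the count in Lemma~\ref{lem:few} also shortens the kernels for other deletion problems in~\cite{BBS,DJ}.

\end{document}
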